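\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of global existence and uniqueness of Lions' weak
solutions for the 2D inhomogeneous Navier--Stokes equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.~Wang's theorems on the inhomogeneous
incompressible Navier--Stokes equations in a smooth bounded planar domain.
For bounded initial density, possibly with vacuum, and initial velocity in
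$L^2_\sigma$, there is a global weak solution which is regular for positive
times and decays exponentially. Without vacuum, it is the only weak solution.
The main estimate, $t^{1/2}\na u\in L^2(0,\infty;L^\infty)$, is obtained from
one cutoff and the usual $W^{2,p}$ estimate for the Stokes system in the fixed
domain. No Green function, auxiliary domain or local boundary regularity
theory is needed. The energy estimates come from a single Lyapunov functional,
and uniqueness follows by comparing an arbitrary weak solution directly with
the constructed one.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a smooth, bounded and connected domain. We consider
the system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-\Delta u+\na P=0,\\
&\dv u=0
\end{aligned}\right.
\end{equation}
for the density $\rho$, velocity $u$ and pressure $P$ of a fluid of unit
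viscosity in $\Om$, together with
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u|_{\partial\Om}=0 .
\end{equation}

For constant density, existence and uniqueness in the energy class are
classical in two dimensions. For variable density, global weak solutions were
constructed by Kazhikhov \cite{K} without vacuum, and by Simon \cite{Si} and
Lions \cite{L} with vacuum. Uniqueness was long known only for better data.
Ladyzhenskaya and Solonnikov \cite{LS} treated positive $C^1$ densities and
regular velocities. Paicu, Zhang and Zhang \cite{PZZ} allowed bounded densities
away from zero and $u_0\in H^s(\R^2)$, $s>0$, and Danchin \cite{D} reached a
critical subspace of $L^2$. Danchin and Mucha \cite{DM} allowed vacuum when
$u_0\in H^1$.

In the whole plane, the case $u_0\in L^2$ was settled by Hao, Shao, Wei and
Zhang \cite{HSWZ2}, building on their work \cite{HSWZ1} on density patches.
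They discovered that, in the absence of vacuum, the bound
$t^{1/2}\na u\in L^2(0,T;L^\infty)$ can replace $\na u\in L^1(0,T;L^\infty)$ in
the proof of uniqueness. \v Skondri\'c \cite{Sk} gave another proof by the
relative energy method of \cite{CSV,CDSV}, and Violini \cite{V} proved
uniqueness for a Lipschitz patch surrounded by vacuum. The results of
\cite{HSWZ2} were recently extended to bounded domains by Wang \cite{W}. Our
purpose is to prove the two theorems of \cite{W} by simpler means.

We first fix notation. The norm of $L^p=L^p(\Om)$ is $\|\cdot\|_p$, and $f_B$
is the mean of $f$ over $B$. The smooth, compactly supported, divergence-free
fields in $\Om$ form the space $C^\infty_{0,\sigma}$. Its closures in $L^2$ and
$H^1$ are $L^2_\sigma$ and $H^1_{0,\sigma}$, and $\PP$ is the orthogonal
projection onto $L^2_\sigma$. We write
\[
(\na u)_{ij}=\partial_ju^i,\qquad D\triangleq\partial_t+u\cdot\na,\qquad
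\dot u\triangleq Du .
\]
The pressure $P$ is always normalized by $\int_\Om P\,dx=0$.

\begin{definition}\label{def}
A pair $(\rho,u)$ is a weak solution of \eqref{ns}--\eqref{data} on $[0,T]$ if
the following hold.
\begin{itemize}
\item[(i)] $0\le\rho\in L^\infty(\Om\times(0,T))\cap C([0,T);L^p)$ for
$1\le p<\infty$, $u\in L^2(0,T;H^1_{0,\sigma})$, and
$\sqrt\rho u\in L^\infty(0,T;L^2)$. Moreover $\PP(\rho u)$ is weakly continuous
from $[0,T]$ to $L^2$, with initial value $\PP(\rho_0u_0)$.
\item[(ii)] For all scalar $\phi$ and divergence-free $\psi$ in
$C_0^\infty(\Om\times[0,T))$,
\begin{gather}
\int_\Om\rho_0\phi(0)+\int_0^T\!\!\int_\Om\rho(\phi_t+u\cdot\na\phi)=0,
\label{wmass}\\
\int_\Om\rho_0u_0\cdot\psi(0)+\int_0^T\!\!\int_\Om
\big(\rho u\cdot(\psi_t+u\cdot\na\psi)-\na u:\na\psi\big)=0.\label{wmom}
\end{gather}
\item[(iii)] For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\frac12\|\sqrt\rho u(t)\|_2^2+\int_0^t\|\na u\|_2^2\,ds
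\le\frac12\|\sqrt{\rho_0}u_0\|_2^2 .
\end{equation}
\end{itemize}
The solution is global if this holds for every $T>0$.
\end{definition}

The following are Theorems 1.1 and 1.2 of \cite{W}.

\begin{theorem}\label{t1}
Let $\bar\rho>0$, $0\le\rho_0\le\bar\rho$ and $u_0\in L^2_\sigma$. Then
\eqref{ns}--\eqref{data} has a global weak solution $(\rho,u,P)$ such that, for
all $0<\tau<T<\infty$ and $1\le p<\infty$,
\begin{equation}\label{reg}
\left\{\begin{aligned}
&0\le\rho\le\bar\rho,\quad \rho\in C([0,T];L^p),\quad u\in L^2(0,T;H^1_0),\\
&\sqrt\rho\dot u\in L^\infty(\tau,T;L^2),\quad \na\dot u\in L^2(\tau,T;L^2),
\quad t^{1/2}\na u\in L^2(0,\infty;L^\infty),\\
&(\na u,P)\in L^\infty(\tau,T;L^p)\cap L^2(\tau,T;W^{1,p}).
\end{aligned}\right.
\end{equation}
Furthermore, for $t\ge1$ and $2\le p<\infty$,
\begin{equation}\label{decay}
\|\na u(t)\|_p+\|P(t)\|_p+\|\sqrt\rho\dot u(t)\|_2+\|\na^2u(t)\|_2
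+\|\na P(t)\|_2\le Ce^{-\alpha t},
\end{equation}
where $\alpha=\alpha(\bar\rho,\Om)>0$ and $C=C(p,\bar\rho,\|u_0\|_2,\Om)$.
\end{theorem}

\begin{theorem}\label{t2}
If in addition $\rho_0\ge\underline\rho$ for a constant $\underline\rho>0$,
then any two weak solutions of \eqref{ns}--\eqref{data} on $[0,T]$ coincide,
and so do their pressures.
\end{theorem}

\begin{remark}
The uniqueness statement in \cite{W} also lists two integrability conditions
on the difference of the velocities. They follow from Definition \ref{def} and
Lemma \ref{dl}, so we have omitted them.
\end{remark}

Let us describe what is simplified and what is borrowed. The central step is
the inequality
\begin{equation}\label{key}
\|\na u\|_\infty\le C\big(r^{-1}\|\na u\|_2+\|\sqrt\rho\dot u\|_2
+r\|\na\dot u\|_2\big),
\end{equation}
with $C$ independent of $r$ and of any lower bound for $\rho$. In $\R^2$ it is
derived in \cite{HSWZ1} from a pointwise potential estimate. To obtain such an
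estimate near $\partial\Om$, Wang \cite{W} constructs a family of $C^2$
subdomains. On these he needs, with uniform constants, Green function bounds,
local boundary regularity, a Poincar\'e inequality and a right inverse of the
divergence. The potential is then estimated in Lorentz spaces.

We bypass the potential estimate. After multiplying $u$ by a cutoff at scale
$r$, we regard the product as a Stokes flow in the \emph{original} domain. The
geometric mean of the $W^{2,4/3}$ and $W^{2,4}$ estimates controls its gradient
in $L^\infty$, and this bound has the right scaling by itself. It is applied to
two parts of the force separately. The splitting, into the local mean of
$\dot u$ and the remainder, is taken from \cite{HSWZ1}. We get \eqref{key} for
all $r>0$ and simply choose $r=\sqrt t$.

Our energy identities are those of L\"u, Shi and Zhong \cite{LSZ} and of
\cite{HSWZ1,W}, in the tradition of Hoff \cite{H}. The cancellation
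$\tr(\na u)^3=0$ was observed in \cite{HSWZ1}. We handle the pressure by
Wente's elementary inequality instead of Hardy--BMO duality, and we collect all
the estimates in one time-weighted functional of a standard type.

For uniqueness we use the duality estimate of \cite{HSWZ2} for the densities
and the relative energy of \cite{CSV,Sk}. Working first away from $t=0$ is
discussed in \cite[Section 2]{Sk}. Since we test directly with the solution of
Theorem \ref{t1}, we need neither the stability lemma of \cite{W}, with its
dyadic decomposition in time, nor a second approximation by the strong
solutions of \cite{DM}.

Section \ref{s2} lists the classical facts that we use. The a priori estimates
are in Section \ref{s3}, and the theorems are proved in Section \ref{s4}. Two
standard arguments are included for completeness in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

The Gagliardo--Nirenberg and Sobolev inequalities in $\Om$ give
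\begin{equation}\label{gn}
\|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\qquad
\|f\|_\infty^2\le C\|f\|_4\|f\|_{W^{1,4}}\le C\|f\|_{W^{1,4/3}}\|f\|_{W^{1,4}} .
\end{equation}
On a disc $B$ of radius $r$ we have, with an absolute constant,
\begin{equation}\label{poinc}
r^{-1}\|f-f_B\|_{L^2(B)}+r^{-1/2}\|f-f_B\|_{L^4(B)}\le C\|\na f\|_{L^2(B)} .
\end{equation}
The only elliptic regularity result we need is the following.

\begin{lemma}[{\cite[Chapter I, \S2]{T}, \cite[Section 4]{AG}}]\label{stokes}
Let $1<p<\infty$, $F\in L^p$ and $g\in W^{1,p}$ with $\int_\Om g=0$. The problem
\[
-\Delta U+\na\Pi=F,\qquad \dv U=g,\qquad U|_{\partial\Om}=0
\]
has a solution in $W^{2,p}\times W^{1,p}$, unique up to a constant in $\Pi$, and
\[
\|U\|_{W^{2,p}}+\|\Pi-\Pi_\Om\|_{W^{1,p}}\le C(p,\Om)\|(F,\na g)\|_p .
\]
\end{lemma}

Taking $p=4/3$ and $p=4$ and using \eqref{gn}, we obtain
\begin{equation}\label{lip}
\|\na U\|_\infty^2\le C(\Om)\,\|(F,\na g)\|_{4/3}\,\|(F,\na g)\|_4 .
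\end{equation}

Next we state a form of Wente's inequality \cite{We,BC}. Its short proof is
recalled in Appendix \ref{app}.

\begin{lemma}\label{wente}
Let $P\in H^1$, and let $u\in W^{1,4}_0$ and $v\in H^1_0$ be vector fields with
$\dv u=0$. Then
\[
\Big|\int_\Om P\tr(\na u\na v)\Big|\le C(\Om)\|P\|_{H^1}\|\na u\|_2\|\na v\|_2 .
\]
\end{lemma}

For the density we use the renormalization theorem of DiPerna and Lions.

\begin{lemma}[{\cite[Section II]{DL}, \cite[Chapter 2]{L}}]\label{dl}
Let $u\in L^2(0,T;H^1_{0,\sigma})$, and let $\rho,\rho_0$ be bounded functions
satisfying \eqref{wmass}. Then $\rho\in C([0,T];L^p)$ for $1\le p<\infty$,
$\rho(0)=\rho_0$, and $\int_\Om\beta(\rho(t))=\int_\Om\beta(\rho_0)$ for all $t$
and all continuous $\beta$. In particular, $\rho(t)$ has the same $L^2$ norm and
the same essential bounds as $\rho_0$.
\end{lemma}

The whole-space theory of \cite{DL} applies here because
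$u/\mathrm{dist}(\cdot,\partial\Om)\in L^2$ by Hardy's inequality, so that the
zero extensions of $\rho$ and $u$ solve the continuity equation in $\R^2$.

Finally, our approximate solutions are those of Ladyzhenskaya and Solonnikov.

\begin{lemma}\label{ls}
Let $\rho_0\in C^1(\overline\Om)$ be positive and $u_0\in C^\infty_{0,\sigma}$.
Then \eqref{ns}--\eqref{data} has a global solution such that, for all
$0<\tau<T<\infty$,
\begin{itemize}
\item[\rm(i)] $\rho\in C^1(\overline\Om\times[0,T])$,
$\min\rho_0\le\rho\le\max\rho_0$, and
$u_t,\na^2u,\na P\in L^6(\Om\times(0,T))$; hence $u$ and $\na u$ are continuous
on $\overline\Om\times[0,T]$;
\item[\rm(ii)] $u_t,\na u,P\in H^1(\Om\times(\tau,T))$.
\end{itemize}
\end{lemma}

Part (i) is the two-dimensional existence theorem of \cite{LS}, followed by the
parabolic Sobolev embedding. Part (ii) serves only to justify the computations
below, and is checked in Appendix \ref{app}.

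\section{A priori estimates}\label{s3}

\subsection{Time-weighted energy estimates}

Let $(\rho,u,P)$ be given by Lemma \ref{ls}, with $\rho_0\le\bar\rho$. Set
\[
E\triangleq\|\sqrt\rho u\|_2^2,\qquad a\triangleq\|\na u\|_2,\qquad
b\triangleq\|\sqrt\rho\dot u\|_2,\qquad c\triangleq\|\na\dot u\|_2 .
\]
We have $-\Delta u+\na P=-\rho\dot u$ and $\dot u|_{\partial\Om}=0$. Hence
Lemma \ref{stokes} and the embedding $H^1_0\subset L^p$ yield
\begin{equation}\label{ell}
\|u\|_{H^2}+\|P\|_{H^1}\le Cb,\qquad
\|u\|_{W^{2,p}}+\|P\|_{W^{1,p}}\le C(p)\,c\quad(1<p<\infty).
\end{equation}

\begin{lemma}\label{apriori}
There are $\alpha=\alpha(\bar\rho,\Om)>0$ and $C$, depending only on
$\bar\rho$, $\Om$ and an upper bound for $E(0)$, such that
\begin{equation}\label{bounds}
\sup_{t>0}t^2b^2+\int_0^\infty(a^2+tb^2+t^2c^2)\,dt\le C,\qquad
b(t)\le Ce^{-\alpha t}\quad(t\ge1).
\end{equation}
\end{lemma}

\begin{proof}
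Put $A=\na u$, $q=\tr A^2$ and $J=\int_\Om Pq$. Since $A$ is a trace-free
$2\times2$ matrix, $A^2=\frac q2I$, so that $A:A^2=\tr A^3=0$. From
$DA=\na\dot u-A^2$ we therefore get
\begin{equation}\label{alg}
\dv\dot u=q,\qquad A:\na\dot u=\tfrac12D|A|^2,\qquad Dq=2\tr(A\na\dot u).
\end{equation}
By Lemma \ref{wente}, \eqref{gn} and \eqref{ell},
\begin{equation}\label{err}
|J|\le Ca^2b,\qquad \Big|\int_\Om P\tr(A\na\dot u)\Big|\le Cabc,\qquad
\|A\|_4^2\le Cab .
\end{equation}
We shall also use $D\rho=0$ and $\frac d{dt}\int_\Om f=\int_\Om Df$.

Write the momentum equation as $\rho\dot u=\dv\sigma$, where $\sigma=A-PI$ and
$(\dv\sigma)^i=\partial_j\sigma_{ij}$. Testing it with $u$ and with $\dot u$
gives
\begin{equation}\label{id1}
E'+2a^2=0,\qquad \tfrac12(a^2)'+b^2=J .
\end{equation}
Because $\dv u=0$, we have $D\dv\sigma=\dv(D\sigma-\sigma A^\top)$. This is
immediate for smooth $\sigma$, and extends by density, in the sense of
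distributions, to $\sigma\in H^1(\Om\times(\tau,T))$. Thus
\[
\rho D\dot u=\dv\big(\na\dot u-A^2-AA^\top-(DP)I+PA^\top\big).
\]
We test this with $\dot u$. By \eqref{alg},
$\int_\Om(DP)\dv\dot u=J'-2\int_\Om P\tr(A\na\dot u)$, and so
\begin{equation}\label{id2}
\tfrac12(b^2-2J)'+c^2=\int_\Om(A^2+AA^\top):\na\dot u
-3\int_\Om P\tr(A\na\dot u)\le Cabc .
\end{equation}

By \eqref{err} we can fix $K=K(\bar\rho,\Om)>0$ so that
$Y\triangleq b^2-2J+Ka^4$ satisfies
\[
\tfrac12(b^2+a^4)\le Y\le C(b^2+a^4).
\]
From \eqref{err} and \eqref{id1} we have $(a^2)'+b^2\le Ca^4$, and in
particular $(a^4)'\le Ca^6$. Together with \eqref{id2}, this gives
\[
(a^2)'+2\kappa Y\le Ca^4,\qquad Y'+c^2\le Ca^2Y
\]
for some $\kappa=\kappa(\bar\rho,\Om)\in(0,1]$. Fix $s>0$, and for $t\ge s$ put
\[
\lambda=\kappa(t-s),\qquad \mathcal E=E+\lambda a^2+\tfrac12\lambda^2Y .
\]
The last two inequalities and $E'=-2a^2$ add up to
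\[
\mathcal E'+a^2+\kappa\lambda Y+\tfrac12\lambda^2c^2\le Ca^2\mathcal E .
\]
Since $\mathcal E(s)=E(s)$ and $2\int_0^\infty a^2\le E(0)$, Gronwall's
inequality yields
\begin{equation}\label{smooth}
\sup_{t>s}(t-s)^2b^2+\int_s^\infty\big(a^2+(t-s)b^2+(t-s)^2c^2\big)dt\le CE(s).
\end{equation}
Letting $s\to0$ proves the first part of \eqref{bounds}. By Poincar\'e's
inequality, $\alpha E\le a^2$ for some $\alpha(\bar\rho,\Om)>0$, whence
$E(s)\le E(0)e^{-2\alpha s}$. The second part now follows from \eqref{smooth}
with $s=t-\frac12$.
\end{proof}

\subsection{The gradient estimate for the velocity}

We now prove \eqref{key}, which is a statement about the stationary Stokes
system.

\begin{lemma}\label{cutoff}
Let $0\le\rho\le\bar\rho$ and $v\in H^1_0$. Let $(u,P)$ be the solution of
\[
-\Delta u+\na P=-\rho v,\qquad \dv u=0,\qquad u|_{\partial\Om}=0
\]
given by Lemma \ref{stokes}. Then, for every $r>0$,
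\[
\|\na u\|_\infty\le C(\bar\rho,\Om)
\big(r^{-1}\|\na u\|_2+\|\sqrt\rho v\|_2+r\|\na v\|_2\big).
\]
\end{lemma}

\begin{proof}
Call the three norms on the right $a,b,c$, and put $M=a/r+b+rc$. By Lemma
\ref{stokes}, $(u,P)\in W^{2,4}\times W^{1,4}$ and
$\|u\|_{H^2}+\|P\|_{H^1}\le Cb$. Extend $u$ and $v$ by zero, and extend $P$ so
that $\|P\|_{H^1(\R^2)}\le Cb$.

Fix $x_0\in\Om$ and let $B=B(x_0,r)$. Set $\ell=u_B$ if $B\subset\Om$, and
$\ell=0$ otherwise. In both cases
\begin{equation}\label{ul}
\|u-\ell\|_{L^4(B)}\le Cr^{1/2}a .
\end{equation}
In the first case this is \eqref{poinc}. In the second, $B$ lies in a disc $B'$
of radius $2r$ centered on $\partial\Om$. As $\Om$ is smooth and bounded,
$|B'\setminus\Om|\ge|B'|/C$, whatever the value of $r$. Since $u$ vanishes on
$B'\setminus\Om$, we get $|u_{B'}||B'|^{1/4}\le C\|u-u_{B'}\|_{L^4(B')}$, and
\eqref{ul} follows from \eqref{poinc} on $B'$.

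Choose $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ near $x_0$, and
$|\na^k\chi|\le Cr^{-k}$ for $k=1,2$. Then $U=\chi(u-\ell)$ vanishes on
$\partial\Om$. Together with $\Pi=\chi(P-P_B)$ it solves, in $\Om$,
\[
-\Delta U+\na\Pi=F_1+F_2,\qquad \dv U=g\triangleq(u-\ell)\cdot\na\chi,
\]
where
\[
F_1=-\chi\rho v_B,\qquad
F_2=-\chi\rho(v-v_B)+(P-P_B)\na\chi-2(\na\chi\cdot\na)u-(u-\ell)\Delta\chi .
\]
Write $U=U_1+U_2$, where $U_1$ and $U_2$ are the solutions in Lemma
\ref{stokes} with data $(F_1,0)$ and $(F_2,g)$.

Let $m=\int_{B\cap\Om}\rho$. Then $\|F_1\|_p\le C|v_B|m^{1/p}$, so \eqref{lip}
and \eqref{poinc} give
\[
\|\na U_1\|_\infty^2\le Cm|v_B|^2
\le C\int_{B\cap\Om}\rho\big(|v|^2+|v-v_B|^2\big)\le C(b^2+r^2c^2)\le CM^2 .
\]
For $U_2$ we use \eqref{poinc}, \eqref{ul} and $\|\na u\|_4^2\le Cab$:
\begin{align*}
\|(F_2,\na g)\|_4
&\le C\big(\|v-v_B\|_{L^4(B)}+r^{-1}\|P-P_B\|_{L^4(B)}+r^{-1}\|\na u\|_4
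+r^{-2}\|u-\ell\|_{L^4(B)}\big)\\
&\le Cr^{-1/2}\big(rc+b+(ab/r)^{1/2}+a/r\big)\le Cr^{-1/2}M .
\end{align*}
These data are supported in $B$, so H\"older's inequality gives
$\|(F_2,\na g)\|_{4/3}\le Cr^{1/2}M$. By \eqref{lip},
$\|\na U_2\|_\infty\le CM$. Therefore $|\na u(x_0)|=|\na U(x_0)|\le CM$.
\end{proof}

\section{Proof of the main results}\label{s4}

\subsection{Proof of Theorem \ref{t1}}

\emph{Step 1. Approximation.} Choose $\rho_0^N\in C^1(\overline\Om)$ with
$0<\rho_0^N\le\bar\rho$, and $u_0^N\in C^\infty_{0,\sigma}$, converging in $L^2$
to $\rho_0$ and $u_0$. The solutions $(\rho^N,u^N,P^N)$ of Lemma \ref{ls} satisfy
\eqref{ell} and \eqref{bounds} uniformly in $N$. Thus, for $0<\tau<T<\infty$,
$u^N$ is bounded in $L^\infty(\tau,T;H^2)$. Since
$\|u^N\cdot\na u^N\|_{H^1}\le C\|u^N\|_{H^2}^2$, the derivative
$u^N_t=\dot u^N-u^N\cdot\na u^N$ is bounded in $L^2(\tau,T;H^1_0)$. By the
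Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence satisfies, for
all such $\tau$ and $T$,
\begin{gather*}
u^N\to u\ \text{ in }C([\tau,T];H^1)\text{ and weakly in }
L^2(0,T;H^1_{0,\sigma}),\\
(\dot u^N,P^N)\rightharpoonup(\dot u,P)\ \text{ in }
L^2(\tau,T;H^1_0\times H^1),\qquad
\rho^N\overset{*}{\rightharpoonup}\rho\ \text{ in }L^\infty .
\end{gather*}
The limit satisfies $0\le\rho\le\bar\rho$ and
\begin{equation}\label{ureg}
u\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1_{0,\sigma}).
\end{equation}

\emph{Step 2. The limit is a weak solution.} By the energy identity, the
interval $(0,\tau)$ contributes $O(\sqrt\tau)$ to the time integrals in
\eqref{wmass} and \eqref{wmom}, uniformly in $N$. So it suffices to pass to the
limit on $(\tau,T)$. This gives \eqref{wmass} at once. By Lemma \ref{dl},
$\rho\in C([0,T];L^p)$ and
\[
\|\rho^N(t)\|_2=\|\rho^N_0\|_2\to\|\rho_0\|_2=\|\rho(t)\|_2 .
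\]
Hence $\rho^N\to\rho$ strongly in $L^2(\Om\times(0,T))$, and a.e.\ along a
subsequence. Consequently, in $L^2(\Om\times(\tau,T))$,
\[
\sqrt{\rho^N}u^N\to\sqrt\rho u,\qquad
\sqrt{\rho^N}\dot u^N\rightharpoonup\sqrt\rho\dot u .
\]
We obtain \eqref{wmom}, \eqref{energy} and the momentum equation, both as in
\eqref{ns} and in the form $-\Delta u+\na P=-\rho\dot u$. The map
$\rho u:(0,T]\to L^2$ is bounded and continuous. By \eqref{wmom},
$\int_\Om\rho u(t)\cdot\psi\to\int_\Om\rho_0u_0\cdot\psi$ as $t\to0$ for each
$\psi\in C^\infty_{0,\sigma}$. This gives the weak continuity of $\PP(\rho u)$
and its initial value.

\emph{Step 3. Regularity and decay.} From now on $a,b,c$ refer to the limit.
The bounds \eqref{bounds} persist by lower semicontinuity, and \eqref{ell} holds
by Lemma \ref{stokes}. Lemma \ref{cutoff} with $v=\dot u(t)$ and $r=\sqrt t$
gives
\begin{equation}\label{wlip}
\int_0^\infty t\|\na u\|_\infty^2\,dt
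\le C\int_0^\infty(a^2+tb^2+t^2c^2)\,dt\le C .
\end{equation}
The rest of \eqref{reg}, and \eqref{decay} for a.e.\ $t\ge1$, follow from
\eqref{ell}, \eqref{bounds} and $H^1\subset L^p$. The bounds on $u$ in
\eqref{decay} extend to every $t\ge1$ by weak continuity in $H^2$. Those on $P$
and $\dot u$, which are defined for a.e.\ $t$, do so by the choice of
representatives. \qed

\subsection{Proof of Theorem \ref{t2}}

Let $(\rho,u)$ be the solution just constructed, and let $(\hat\rho,\hat u)$ be
any weak solution on $[0,T]$ with the same data. It is enough to show that they
coincide. Put $w=\hat u-u$. By Lemma \ref{dl},
$\underline\rho\le\rho,\hat\rho\le\bar\rho$, and both densities tend to $\rho_0$
in $L^1$ as $t\to0$. By \eqref{gn},
\[
u,\hat u,w\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)\subset L^4(0,T;L^4).
\]
Constants may now depend on $\underline\rho$.

All the fluxes in \eqref{wmass} and \eqref{wmom} are therefore square
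integrable. By approximation, these identities hold between any two times
$0<\tau<t<T$, with the corresponding endpoint terms, for
$\phi\in H^1(\Om\times(\tau,t))$ vanishing on $\partial\Om$ and for
$\psi\in H^1(\tau,t;H^1_{0,\sigma})$.

\begin{lemma}\label{rel}
For a.e.\ $t\in(0,T)$,
\[
\frac12\|\sqrt{\hat\rho}\,w(t)\|_2^2+\int_0^t\|\na w\|_2^2\,ds\le\int_0^t|R|\,ds,
\qquad
R\triangleq\int_\Om\big((\hat\rho-\rho)\dot u+\hat\rho\,w\cdot\na u\big)\cdot w .
\]
\end{lemma}

\begin{proof}
Let $H=\int_\Om\big(\PP(\hat\rho\hat u)\cdot u-\frac12\hat\rho|u|^2\big)$. For
a.e.\ time, $H=\frac12\int_\Om\hat\rho(|\hat u|^2-|w|^2)$. By \eqref{ureg} we may
take $\psi=u$ and $\phi=\frac12|u|^2$ in the equations for $(\hat\rho,\hat u)$.
The difference of the two identities is
\[
H(t)-H(\tau)=\int_\tau^t\!\!\int_\Om
\big(\hat\rho\,w\cdot(\dot u+w\cdot\na u)-\na\hat u:\na u\big).
\]
The equation for $u$ gives $\int_\Om(\rho\dot u\cdot w+\na u:\na w)=0$. We
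subtract this and use $\na u:\na(\hat u+w)=|\na\hat u|^2-|\na w|^2$ to find
\[
H(t)-H(\tau)=\int_\tau^t\big(R-\|\na\hat u\|_2^2+\|\na w\|_2^2\big)ds .
\]
The energy inequality \eqref{energy} for $\hat u$, on the whole interval
$(0,t)$, now yields
\[
\frac12\|\sqrt{\hat\rho}\,w(t)\|_2^2+\int_\tau^t\|\na w\|_2^2\,ds
\le\frac12\|\sqrt{\rho_0}u_0\|_2^2-H(\tau)+\int_\tau^t|R|\,ds .
\]
It remains to let $\tau\to0$. For $u$, the inequality \eqref{energy} holds at
every positive time, by continuity. Hence
\[
\underline\rho\,\|u(\tau)-u_0\|_2^2\le\int_\Om
\big(\rho_0|u_0|^2-2\,\PP(\rho u)(\tau)\cdot u_0+\rho(\tau)|u_0|^2\big)\to0 .
\]
Since $\PP(\hat\rho\hat u)(\tau)\rightharpoonup\PP(\rho_0u_0)$ in $L^2$, and
$\hat\rho(\tau)$ is bounded and tends to $\rho_0$ in $L^1$, we conclude that
$H(\tau)\to\frac12\|\sqrt{\rho_0}u_0\|_2^2$.
\end{proof}

The next lemma is the duality estimate of \cite{HSWZ2}, with a power weight in
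place of the exponential one used there.

\begin{lemma}\label{dens}
Let $h(t)\triangleq\int_0^1\theta^{-1/4}\|w(\theta t)\|_4\,d\theta$. For
$0<t<T$ and $\varphi\in W_0^{1,4/3}$,
\[
\Big|\int_\Om(\hat\rho-\rho)(t)\,\varphi\Big|\le Ct\,h(t)\|\na\varphi\|_{4/3},
\qquad \|h\|_{L^4(0,t)}\le2\|w\|_{L^4(0,t;L^4)} .
\]
\end{lemma}

\begin{proof}
The second bound is Minkowski's inequality, since
$\int_0^1\theta^{-1/2}d\theta=2$. For the first we may assume
$\varphi\in C_0^\infty(\Om)$. By \eqref{wlip} and the Cauchy--Schwarz
inequality, for $0<s\le t$,
\[
\int_s^t\|\na u\|_\infty\le C\sqrt{\log(t/s)}\le C^2+\tfrac14\log(t/s).
\]
So the flow $X_{s,t}$ of $u$ from time $s$ to time $t$ is a measure-preserving
homeomorphism of $\Om$, with Lipschitz constant at most $C(t/s)^{1/4}$. For each
$\tau>0$, the function $\phi(s)=\varphi\circ X_{s,t}$ is Lipschitz on
$\Om\times[\tau,t]$ and vanishes near $\partial\Om$. It satisfies
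\[
\phi_s+u\cdot\na\phi=0,\qquad \|\phi(s)\|_\infty=\|\varphi\|_\infty,\qquad
\|\na\phi(s)\|_{4/3}\le C(t/s)^{1/4}\|\na\varphi\|_{4/3}.
\]
Testing both continuity equations with $\phi$ gives
\[
\int_\Om(\hat\rho-\rho)(t)\,\varphi=\int_\Om(\hat\rho-\rho)(\tau)\,\phi(\tau)
+\int_\tau^t\!\!\int_\Om\hat\rho\,w\cdot\na\phi .
\]
The first term on the right tends to zero with $\tau$. The second is bounded by
\[
C\|\na\varphi\|_{4/3}\int_0^t(t/s)^{1/4}\|w(s)\|_4\,ds
=Ct\,h(t)\|\na\varphi\|_{4/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $W(t)=\|w\|_{L^\infty(0,t;L^2)}+\|\na w\|_{L^2(0,t;L^2)}$. This is finite,
and by \eqref{gn} and Lemma \ref{dens},
\[
\|w\|_{L^4(0,t;L^4)}+\|h\|_{L^4(0,t)}\le CW(t).
\]
For a.e.\ $s$, both $\dot u(s)$ and $w(s)$ lie in $H^1_0$. Lemma \ref{dens} with
$\varphi=\dot u\cdot w$ then gives
\begin{equation}\label{R}
|R(s)|\le Ch\big(sc\,\|w\|_4+\|s\dot u\|_4\|\na w\|_2\big)+Ca\|w\|_4^2 .
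\end{equation}
By \eqref{bounds}, $a$ and $sc$ belong to $L^2(0,T)$. Also
$s\dot u\in L^4(0,T;L^4)$, because $\rho\ge\underline\rho$ implies
$\|s\dot u\|_4^4\le C(sb)^2(sc)^2$.

Let $t_0\in[0,T]$ be the largest time such that $w=0$ a.e.\ in
$\Om\times(0,t_0)$, and suppose that $t_0<T$. Then $R=0$ on $(0,t_0)$. For
$t_0<t<T$, Lemma \ref{rel}, \eqref{R} and H\"older's inequality give
\[
W(t)^2\le C\Big(\|sc\|_{L^2(t_0,t)}+\|s\dot u\|_{L^4(t_0,t;L^4)}
+\|a\|_{L^2(t_0,t)}\Big)W(t)^2 .
\]
The bracket tends to zero as $t\downarrow t_0$. Hence $W(t)=0$ for some
$t>t_0$, a contradiction. Thus $\hat u=u$, and Lemma \ref{dens} gives
$\hat\rho=\rho$. By the momentum equation the two pressures have the same
gradient, and they agree because both have mean zero.
\end{proof}

\appendix
\section{Proofs of two technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{wente}]
We follow the classical argument of \cite{We,BC}. Write
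$\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Since $\dv u=0$,
\[
\tr(\na u\na v)=\{u^2,v^1\}-\{u^1,v^2\}.
\]
By density it suffices to estimate $\int_\Om P\{f,g\}$ for
$f,g\in C_0^\infty(\Om)$. Let $\Phi=\frac1{2\pi}\log|\cdot|*\{f,g\}$. In polar
coordinates centered at any point $x$, we have
$r\{f,g\}=(fg_\theta)_r-(fg_r)_\theta$. We integrate by parts, subtract from $f$
its mean on each circle, and apply Wirtinger's inequality:
\[
2\pi|\Phi(x)|=\Big|\int_0^\infty\!\!\int_0^{2\pi}fg_\theta\,d\theta\,\frac{dr}r\Big|
\le\int_0^\infty\|f_\theta\|_{L^2(d\theta)}\|g_\theta\|_{L^2(d\theta)}\frac{dr}r
\le\|\na f\|_2\|\na g\|_2 .
\]
As $\{f,g\}$ has integral zero, $\Phi=O(|x|^{-1})$ and $\na\Phi=O(|x|^{-2})$ at
infinity. Therefore
\[
\|\na\Phi\|_{L^2(\R^2)}^2=-\int_\Om\Phi\{f,g\}\le\|\na f\|_2^2\|\na g\|_2^2 .
\]
Take a compactly supported extension $\tilde P$ of $P$ with
$\|\tilde P\|_{H^1(\R^2)}\le C\|P\|_{H^1}$. The identity
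$\int_\Om P\{f,g\}=-\int_{\R^2}\na\tilde P\cdot\na\Phi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ls}{\rm(ii)}]
For $0<\varepsilon<1$ let $\delta f=(f(\cdot+\varepsilon)-f)/\varepsilon$ be the
difference quotient in time, and put $z=\delta u$. Here ``bounded'' means
bounded in $L^2(\Om\times(0,T))$ uniformly in $\varepsilon$, and constants may
depend on the solution. By (i), $z$ is bounded and
\[
\rho z_t-\Delta z+\na\delta P=G,\qquad
|G|\le C\big(1+|u_t(\cdot+\varepsilon)|+|z|+|\na z|\big),
\]
where $G=-(\delta\rho)\,u_t(\cdot+\varepsilon)-\delta(\rho u\cdot\na u)$.
Testing with $tz$ and with $t^2z_t$ gives
\begin{align*}
\tfrac12\big(t\|\sqrt\rho z\|_2^2\big)'+t\|\na z\|_2^2
&=\tfrac12\int_\Om(\rho+t\rho_t)|z|^2+t\int_\Om G\cdot z,\\
\tfrac12\big(t^2\|\na z\|_2^2\big)'+t^2\|\sqrt\rho z_t\|_2^2
&=t\|\na z\|_2^2+t^2\int_\Om G\cdot z_t .
\end{align*}
By Young's inequality, the first identity shows that $t^{1/2}\na z$, and hence
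$t^{1/2}G$, is bounded. The second then shows that $tz_t$ is bounded, since
$\rho\ge\min\rho_0>0$. By Lemma \ref{stokes}, $t\,\delta P$ is bounded too.
Letting $\varepsilon\to0$, we obtain
$\na u_t,u_{tt},P_t\in L^2(\Om\times(\tau,T))$. Together with (i), this
proves (ii).
\end{proof}

\end{document}
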